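\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{{\bm{u}}}
\newcommand{\hyp}[1]{\textup{(\textbf{#1})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Well-Posedness for Fractional\\ Reaction-Diffusion Systems with Mass Dissipation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Nguyen and Tang proved that fractional reaction-diffusion systems in $\R^N$ with quasi-positive, mass dissipating, quadratic nonlinearities have unique global solutions, bounded uniformly in time. We give a short, self-contained proof of this theorem. The total density is tested against the heat kernel integrated over a moving time interval. One differentiation shows that mass cannot concentrate, and Duhamel's formula then gives the uniform bound. No H\"older estimate, functional inequality or regularity theory is used. The proof covers all dimensions and all orders $\alpha\in(0,1]$, and it allows an explicit super-quadratic growth. Combined with maximal regularity, the same estimate extends the second theorem of Nguyen and Tang to quadratic intermediate sums in all dimensions.
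\end{abstract}

\noindent{\scriptsize Key words: Reaction-diffusion systems; Fractional diffusion; Monotonicity formula; Quadratic growth; Intermediate sums}\\
{\scriptsize MSC. 35A01, 35B45, 35K57, 35R11}

\tableofcontents

\section{Introduction}
A reaction-diffusion system that preserves positivity and dissipates mass has an obvious bound in $L^1$. If the species diffuse at different rates, their sum obeys no maximum principle, and a bound in $L^\infty$ is much harder to obtain. For quadratic reactions the usual route passes through the regularity theory of parabolic equations with rough coefficients. The purpose of this paper is to show that, in the whole space, one explicit test function can replace that theory, for classical and fractional diffusion alike.

\subsection{Problem setting and state of the art}
Let $N,m\ge1$, $\alpha\in(0,1]$ and $d_1,\dots,d_m>0$. We consider, for $\ub=(u_1,\dots,u_m)$, the system
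\begin{equation}\label{sys}
\begin{cases}
\pa_tu_i+d_i(-\Delta)^\alpha u_i=f_i(x,t,\ub), & x\in\R^N,\ t>0,\ i=1,\dots,m,\\
u_i(x,0)=u_{i,0}(x), & x\in\R^N,\ i=1,\dots,m,
\end{cases}
\end{equation}
where $(-\Delta)^\alpha$ is the Fourier multiplier $|\xi|^{2\alpha}$. With $\R_+=[0,\infty)$, our standing assumptions are:
\begin{itemize}
\item[\hyp{F}] (continuity) each $f_i$ is continuous in $x$ and in $t$, and is locally Lipschitz in $\ub$ with constants independent of $(x,t)\in\R^N\times\R_+$;
\item[\hyp{P}] (quasi-positivity) $f_i(x,t,\ub)\ge0$ whenever $\ub\in\R^m_+$ and $u_i=0$;
\item[\hyp{M}] (mass dissipation) $\sum_{i=1}^mf_i(x,t,\ub)\le0$ whenever $\ub\in\R^m_+$.
\end{itemize}
These are the assumptions of \cite{NT}, except that H\"older continuity in $x$ is not required.

Most of the literature concerns $\alpha=1$; see the survey \cite{Pie10}. Positivity and mass dissipation do not exclude blow-up, even for growth arbitrarily close to quadratic if the dimension is large \cite{PS97,PS23}. Kanel' \cite{Kan90} treated quadratic systems with mass conservation in $\R^N$. Under an entropy condition, quadratic systems were treated in all dimensions by Caputo, Goudon and Vasseur \cite{CGV19} and by Souplet \cite{Sou18}. Fellner, Morgan and Tang \cite{FMT20,FMT21} removed the entropy condition and obtained uniform bounds. Their proof rests on the H\"older continuity of $v=\int_0^t\sum_id_iu_i\,ds$, which solves an equation with a merely bounded coefficient. Bouton, Desvillettes and Dietert \cite{BDD25} proved this H\"older estimate with explicit constants, by comparison with the heat equation and decay of oscillations, and deduced a short proof of global existence for $N\le4$. They later gave a very short proof for the four-species reversible system when $N\le3$, based on its entropy \cite{BDD26}. These last two works concern bounded domains, which we do not consider.

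For $\alpha\in(0,1)$ the quadratic problem was solved by Nguyen and Tang \cite{NT}, along the lines of \cite{FMT20}. They bound $v$ by Moser iteration, prove its H\"older continuity by a non-local De Giorgi method, and interpolate between fractional derivatives of $v$ and of $u_i$. A further argument with cut-offs in time makes the bound uniform. The proof below needs none of these steps, and uses no result from \cite{NT}.

\subsection{Main results and key ideas}
Write $S(t)=e^{-t(-\Delta)^\alpha}$, $Q_{\tau,T}=\R^N\times(\tau,T)$ and $Q_T=Q_{0,T}$. We use the notion of solution of \cite{NT}.

\begin{definition}\label{def}
A mild solution of \eqref{sys} on $[0,T]$ is a function $\ub\in C([0,T];L^p(\R^N))^m$, for some $p\ge1$, such that $f_i(s):=f_i(\cdot,s,\ub(\cdot,s))$ belongs to $L^1((0,T);L^p(\R^N))$ and
\begin{equation}\label{duhamel}
u_i(t)=S(d_it)u_{i,0}+\int_0^tS(d_i(t-s))f_i(s)\,ds,\qquad 0\le t\le T,\quad i=1,\dots,m.
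\end{equation}
The solution is global if this holds for every $T>0$.
\end{definition}

By the semigroup property, \eqref{duhamel} can be restarted at any time $\tau\in[0,T]$. The following constants are fixed throughout:
\begin{equation}\label{constants}
\kappa=\frac N{2\alpha},\quad \lambda=\min_id_i,\quad \Lambda=2\max_id_i,\quad H=\Big(\frac\Lambda\lambda\Big)^{\kappa},\quad \sigma=1-\frac1{2H},\quad q_*=1+\frac1\sigma .
\end{equation}
Note that $0<\sigma<1$, and hence $q_*>2$. The case $q=2$ of our first theorem contains \cite[Theorem 1.2]{NT}.

\begin{theorem}[Quadratic growth rates]\label{thm:quadratic}
Assume \hyp{F}, \hyp{P}, \hyp{M}, and that for $q=2$, or more generally for some $q\in[2,q_*)$,
\begin{equation}\label{growth}
f_i(x,t,\ub)\le C(1+|\ub|^q)\qquad\forall (x,t,\ub)\in\R^N\times\R_+\times\R_+^m,\quad i=1,\dots,m.
\end{equation}
Let $\ub_0\in(L^1(\R^N)\cap L^\infty(\R^N))^m$ be non-negative. Then \eqref{sys} has exactly one global non-negative mild solution, and
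\begin{equation}\label{uniform}
\sup_{t\ge0}\ \max_{i=1,\dots,m}\|u_i(t)\|_{L^\infty(\R^N)}<\infty .
\end{equation}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Only an upper bound on $f_i$ is assumed. It is observed in \cite{NT} that some exponent $2+\eps$ is admissible. Here any $\eps<1/(2H-1)$ will do, whatever the number of species.
\item Uniqueness holds among all non-negative mild solutions, whether or not they are assumed to be bounded.
\end{itemize}
\end{remark}

Here is the idea. Let $K_t$ be the kernel of $S(t)$ and put $\Psi_h=\int_{\lambda h}^{\Lambda h}K_\eta\,d\eta$. Since $(-\Delta)^\alpha K_\eta=-\pa_\eta K_\eta$, we have for every $i$
\[
\big(\pa_h+d_i(-\Delta)^\alpha\big)\Psi_h=(\Lambda-d_i)K_{\Lambda h}+(d_i-\lambda)K_{\lambda h}\ \ge\ \frac{1-\sigma}{h}\,\Psi_h .
\]
The inequality holds because $K_\eta\le HK_{\Lambda h}$ for $\lambda h\le\eta\le\Lambda h$. Thus $h^{\sigma-1}\Psi_h$ is a supersolution for all $m$ diffusion operators at once. We run it backward in time and test every equation against it, so that the reactions drop out of the sum by \hyp{M}. For the total density $Z=\sum_iu_i$ this gives
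\begin{equation}\label{idea}
\|S(r)Z(t)\|_{L^\infty(\R^N)}\le Cr^{-\sigma},\qquad 0<r\le1,
\end{equation}
uniformly in $t$. Duhamel's formula over a time $r$ then shows that $U=1+\sup Z$ satisfies $U\le C(r^{-\sigma}+rU^2)$. As $\sigma<1$, optimizing in $r$ bounds $U$.

Several parts of this scheme have precedents. Estimate \eqref{idea} is a Morrey bound. For $N=\alpha=1$ such a bound was derived from a H\"older estimate in \cite{YKSTZ}, where it is called non-concentration and is expected to hold in all dimensions. Related weak bounds, also drawn from H\"older estimates, are central in \cite{CGV19,BDD25}. Testing the sum of the equations with a backward solution is the duality method \cite{PS97,Pie10}, and backward heat kernels are the usual weights in monotonicity formulas, as in \cite{Str88}. For $\alpha=1$, a common supersolution is a supersolution of Barenblatt's equation; self-similar solutions of equations of this type are studied in \cite{KPV91,AZ16}. The final optimization over a time scale plays the role of the interpolation step in \cite{Kan90,Sou18,FMT20,NT}. What appears to be new is the explicit function $\Psi_h$ and the resulting direct proof of \eqref{idea}.

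\medskip
Estimate \eqref{idea} also applies to nonlinearities of higher degree. Let $\Phi\ge0$ belong to $L^1(Q_T)\cap L^\infty(Q_T)$ for every $T>0$, and consider the following conditions on $\R^N\times\R_+\times\R^m_+$:
\begin{itemize}
\item[\hyp{ISC}] (intermediate sums of order $\rho$) there are $a_{ij}\ge0$ with $a_{ii}=1$ such that
\[
\sum_{j=1}^ia_{ij}f_j(x,t,\ub)\le C(\Phi(x,t)+|\ub|^\rho),\qquad i=1,\dots,m-1;
\]
\item[\hyp{Pol}] (polynomial bound) $f_i(x,t,\ub)\le C(\Phi(x,t)+|\ub|^\nu)$ for some $\nu>0$ and all $i$.
\end{itemize}

\begin{theorem}[Intermediate sum condition]\label{thm:ISC}
Assume \hyp{F}, \hyp{P}, \hyp{M}, \hyp{Pol}, and \hyp{ISC} with $1\le\rho<q_*$. Let $\ub_0\in(L^1(\R^N)\cap L^\infty(\R^N))^m$ be non-negative. Then \eqref{sys} has a global non-negative mild solution which is bounded on every $Q_T$. If the norms of $\Phi$ in $L^1(Q_T)$ and $L^\infty(Q_T)$ are bounded independently of $T$, then \eqref{uniform} holds.
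\end{theorem}

\begin{remark}
The value $\rho=2$ is allowed for all $N$ and $\alpha$. Hence Theorem \ref{thm:ISC} contains \cite[Theorem 1.4]{NT}, which requires $1\le\rho\le\min\{1+\frac{2\alpha(2+\eps_*)}{N+2\alpha},2\}$ for a certain $\eps_*>0$. For $\alpha=1$ and bounded domains, quadratic intermediate sums were treated for $N=2$ in \cite{MT20} and for $N\le4$ in \cite{BDD25}.
\end{remark}

To prove Theorem \ref{thm:ISC} we apply the classical $L^p$ estimate for triangular systems \cite{HMP87,Mor89} on time intervals so short that the nonlinear term can be absorbed. One large value of $p$ suffices.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} recalls the heat kernel and local existence. Section \ref{sec:quadratic} proves \eqref{idea} and Theorem \ref{thm:quadratic}. Section \ref{sec:isc} proves Theorem \ref{thm:ISC} and is not needed for Theorem \ref{thm:quadratic}.

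\medskip
\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $s_+=\max\{s,0\}$, $Z=\sum_iu_i$ and $Z_0=Z(0)$. Thus $|\ub|\le Z$ for non-negative $\ub$. Constants $C$ may depend on the system and on $\ub_0$. They do not depend on $t$, $T$ or $r$ unless we say so.

\section{Preliminaries}\label{sec:prelim}
We have $S(t)\varphi=K_t*\varphi$, where $K_t$ has Fourier transform $e^{-t|\xi|^{2\alpha}}$. Hence $K_1$ is continuous, vanishes at infinity, and
\[
K_t(x)=t^{-\kappa}K_1(t^{-1/(2\alpha)}x).
\]
By Bernstein's theorem, $z\mapsto e^{-z^\alpha}$ is the Laplace transform of a probability measure on $(0,\infty)$; see \cite[Chapter XIII]{Fel}. So $K_1$ is an average of centered Gaussians. In particular it is a probability density and a non-increasing function of $|x|$. It follows that $S(t)$ is an order preserving contraction of every $L^p(\R^N)$, and that $t^\kappa K_t(x)$ is non-decreasing in $t$. Therefore
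\begin{equation}\label{compare}
S(s)\varphi\le H\,S(t)\varphi\qquad\text{if }\ \varphi\ge0\ \text{ and }\ 0<s\le t\le\frac\Lambda\lambda s .
\end{equation}
For $\varphi\in L^p(\R^N)$, $1\le p\le\infty$, the function $S(t)\varphi(x)$ is continuous on $\R^N\times(0,\infty)$, and H\"older's inequality gives
\begin{equation}\label{smooth}
\|S(t)\varphi\|_\infty\le Ct^{-\kappa/p}\|\varphi\|_p .
\end{equation}
If $p>1+\kappa$, H\"older's inequality in time then yields
\begin{equation}\label{smooth2}
\Big\|\int_\tau^tS(d_i(t-s))g(s)\,ds\Big\|_\infty\le C_p\,(t-\tau)^{1-\frac{1+\kappa}p}\|g\|_{L^p(Q_{\tau,t})}.
\end{equation}

The local theory is standard.

\begin{proposition}\label{prop:local}
Assume \hyp{F}, \hyp{P}, \hyp{M}, and let $\ub_0\in(L^1(\R^N)\cap L^\infty(\R^N))^m$ be non-negative. There is $T_*\in(0,\infty]$ such that, for every $T<T_*$, system \eqref{sys} has a unique bounded non-negative mild solution on $[0,T]$. It satisfies Definition \ref{def} for all $p\in[1,\infty)$, and
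\begin{equation}\label{mass}
\|Z(t)\|_1\le\|Z_0\|_1,\qquad 0\le t<T_* .
\end{equation}
If $T_*<\infty$, then $\sup_{t<T_*}\|Z(t)\|_\infty=\infty$.
\end{proposition}

\begin{proof}
Conditions \hyp{P} and \hyp{M} force $f_i(x,t,0)=0$. Let $R=1+\|Z_0\|_\infty$, and let $L$ be a Lipschitz constant of the $f_i$ on $[0,R]^m$. On this cube $|f_i|\le L|\ub|$, and $f_i+Lu_i\ge0$ by \hyp{P}. Hence, for small $T$ depending only on $R$, $L$ and $m$, the map with components
\[
\ub\mapsto e^{-Lt}S(d_it)u_{i,0}+\int_0^te^{-L(t-s)}S(d_i(t-s))\big(f_i(s)+Lu_i(s)\big)\,ds
\]
is a contraction of the closed subset $\{0\le u_i\le R\ \text{for all }i\}$ of $C([0,T];L^1(\R^N))^m$. Its fixed point is a mild solution of \eqref{sys} with $Lu_i$ added to both sides, and so it satisfies \eqref{duhamel}. Being bounded, it satisfies Definition \ref{def} for all finite $p$. The construction can be restarted with a fixed time step as long as $\|Z(t)\|_\infty$ stays bounded, which gives $T_*$ and the last assertion. Two bounded solutions coincide by \hyp{F} and Gronwall's lemma in $L^\infty(\R^N)$. Finally, \eqref{mass} follows by integrating \eqref{duhamel} in $x$, summing over $i$ and using \hyp{M}.
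\end{proof}

\section{Systems with quadratic growth rates}\label{sec:quadratic}
\subsection{Non-concentration of mass}
The next lemma is the key step. It uses no growth condition.

\begin{lemma}\label{lem:key}
Assume \hyp{M}, and let $\ub$ be a non-negative mild solution on $[0,T]$. Then, for $0\le\tau\le t_0\le T$ and $r>0$,
\begin{equation}\label{key}
\|S(r)Z(t_0)\|_\infty\le H\Big(1+\frac{\lambda(t_0-\tau)}r\Big)^{\sigma}\,\big\|S\big(r+\lambda(t_0-\tau)\big)Z(\tau)\big\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
By a shift in time we may take $\tau=0$. Fix $x\in\R^N$; all functions of the form $S(\eta)\varphi$ are evaluated at $x$. For $0\le t\le t_0$ set
\[
h=h(t)=\frac r\lambda+t_0-t,\qquad E_i(t)=\int_{\lambda h}^{\Lambda h}S(\eta)u_i(t)\,d\eta,\qquad E=\sum_{i=1}^mE_i .
\]
Inserting \eqref{duhamel} and translating $\eta$, we get
\[
E_i(t)=\int_{\lambda h+d_it}^{\Lambda h+d_it}S(\eta)u_{i,0}\,d\eta+\int_0^t\int_{\lambda h+d_i(t-s)}^{\Lambda h+d_i(t-s)}S(\eta)f_i(s)\,d\eta\,ds .
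\]
Now $t$ appears only in the limits of integration. The integrands are continuous in $\eta$. Since $\eta\ge r$, they are bounded by $C_r\|u_{i,0}\|_p$ and $C_r\|f_i(s)\|_p$, and the latter is integrable in $s$. So $E_i$ is absolutely continuous. Differentiating the limits and using \eqref{duhamel} again, we find for a.e.\ $t$
\[
E_i'(t)=-(\Lambda-d_i)\,S(\Lambda h)u_i(t)-(d_i-\lambda)\,S(\lambda h)u_i(t)+\int_{\lambda h}^{\Lambda h}S(\eta)f_i(t)\,d\eta .
\]
Sum over $i$, and use \hyp{M}, $u_i\ge0$ and $\lambda\le d_i\le\Lambda/2$. As \eqref{compare} gives $E(t)\le\Lambda hH\,S(\Lambda h)Z(t)$, we obtain
\[
E'(t)\le-\frac\Lambda2\,S(\Lambda h)Z(t)\le-\frac{E(t)}{2Hh}=-\frac{1-\sigma}h\,E(t).
\]
Since $h'=-1$, this says that $h^{\sigma-1}E$ is non-increasing in $t$, so that
\[
\frac{E(t_0)}{h(t_0)}\le\Big(\frac{h(0)}{h(t_0)}\Big)^\sigma\,\frac{E(0)}{h(0)} .
\]
Here $\lambda h(t_0)=r$ and $\lambda h(0)=r+\lambda t_0$. By \eqref{compare} and by the contraction property in $L^\infty(\R^N)$, respectively,
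\[
\frac{E(t_0)}{h(t_0)}\ge\frac{\Lambda-\lambda}H\,S(r)Z(t_0),\qquad \frac{E(0)}{h(0)}\le(\Lambda-\lambda)\,\|S(r+\lambda t_0)Z_0\|_\infty .
\]
As $x$ was arbitrary, \eqref{key} follows.
\end{proof}

We apply \eqref{key} to the solution of Proposition \ref{prop:local}, with $\tau=(t_0-1)_+$ and with $d_ir$ in place of $r$. The last factor is at most $\|Z_0\|_\infty$ if $t_0\le1$. If $t_0>1$, it is at most $C\lambda^{-\kappa}\|Z_0\|_1$ by \eqref{smooth} and \eqref{mass}. Hence
\begin{equation}\label{morrey}
\|S(d_ir)Z(t)\|_\infty\le Cr^{-\sigma},\qquad 0<r\le1,\quad 0\le t<T_*,\quad i=1,\dots,m.
\end{equation}

\subsection{Global existence and boundedness}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:quadratic}}]
Let $\ub$ be the solution of Proposition \ref{prop:local}, let $0\le t\le T<T_*$, and let $0<r\le1$. Restart \eqref{duhamel} at time $(t-r)_+$. If $t\ge r$, the first term is $S(d_ir)u_i(t-r)$, which is at most $Cr^{-\sigma}$ by \eqref{morrey}. If $t<r$, the first term is at most $\|Z_0\|_\infty$. In both cases
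\begin{equation}\label{split}
Z(t)\le C_1r^{-\sigma}+\sum_{i=1}^m\int_{(t-r)_+}^tS(d_i(t-s))f_i(s)\,ds .
\end{equation}
Put $U=1+\sup_{t\le T}\|Z(t)\|_\infty$, which is finite. By \eqref{split} and \eqref{growth},
\[
U\le C(r^{-\sigma}+rU^q)\qquad\text{for all }0<r\le1 .
\]
The choice $r=U^{-q/(1+\sigma)}$ gives $U\le2CU^{q/q_*}$. Since $q<q_*$, this bounds $U$ independently of $T$. Therefore $T_*=\infty$ and \eqref{uniform} holds. Uniqueness among bounded solutions is part of Proposition \ref{prop:local}, and Lemma \ref{lem:unique} below shows that there are no other non-negative mild solutions.
\end{proof}

The following lemma is needed only because Definition \ref{def} does not ask solutions to be bounded.

\begin{lemma}\label{lem:unique}
Under the assumptions of Theorem \ref{thm:quadratic}, every non-negative mild solution on $[0,T]$ is bounded.
\end{lemma}

\begin{proof}
We may assume that $p<\infty$ in Definition \ref{def}. In this proof constants may depend on $T$ and on the solution. Lemma \ref{lem:key} with $\tau=0$ gives \eqref{morrey} on $[0,T]$, so \eqref{split} still holds. Let $g=\mathbf 1_{\{Z>1\}}\sum_i(f_i)_+$. By \eqref{growth},
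\[
f_i\le C+g,\qquad g\le CZ^q\,\mathbf 1_{\{Z>1\}} .
\]
The sets $\{Z(t)>1\}$ have measure at most $\sup_{t\le T}\|Z(t)\|_p^p<\infty$, so $g\in L^1(Q_T)$ by H\"older's inequality. From \eqref{split},
\[
Z\le C_2r^{-\sigma}+W_r,\qquad W_r(t):=\sum_{i=1}^m\int_{(t-r)_+}^tS(d_i(t-s))g(s)\,ds,\qquad 0<r\le1.
\]
Suppose that $g\in L^\ell(Q_T)$ for some $\ell\in[1,\infty)$. Then $\|W_r\|_{L^\ell(Q_T)}\le mr\|g\|_{L^\ell(Q_T)}$ by Minkowski's inequality. For $k\ge2C_2$ choose $r=(2C_2/k)^{1/\sigma}$. Chebyshev's inequality in $Q_T$ gives
\[
|\{Z>k\}|\le|\{W_r>k/2\}|\le C_\ell\,(r/k)^\ell\le C_\ell'\,k^{-\ell q_*}.
\]
Since $|\{Z>1\}|<\infty$, it follows that $g\in L^{\tilde\ell}(Q_T)$ whenever $1\le\tilde\ell<\ell q_*/q$. As $q_*/q>1$, finitely many steps lead to an exponent larger than $1+\kappa$. Then $W_1$ is bounded by \eqref{smooth2}, and so is $Z$.
\end{proof}

\section{Systems with intermediate sum conditions}\label{sec:isc}
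We put $a_{mj}=1$ for all $j$. By \hyp{M}, the inequality in \hyp{ISC} then holds for $i=m$ as well.

\subsection{An $L^p$ estimate for triangular systems}
Let $1<p<\infty$, $0<t-\tau\le1$ and $Q=Q_{\tau,t}$. For $F\in L^p(Q)$ define
\[
G_iF(s)=\int_\tau^sS(d_i(s-s'))F(s')\,ds',\qquad \tau\le s\le t .
\]
The operator $G_i$ preserves order, and its norm on $L^p(Q)$ is at most $t-\tau$. Lamberton's theorem \cite{Lam87} states that a bounded analytic semigroup on $L^2$ which contracts every $L^\ell$, $1\le\ell\le\infty$, has maximal $L^p$ regularity. For $S$ this means that $w=G_iF$ solves $\pa_sw+d_i(-\Delta)^\alpha w=F$ with each term in $L^p(Q)$, and that
\begin{equation}\label{maxreg}
\|(-\Delta)^\alpha G_iF\|_{L^p(Q)}\le C_p\|F\|_{L^p(Q)} .
\end{equation}
Extending $F$ by zero to $Q_{\tau,\tau+1}$ shows that $C_p$ can be taken independent of $\tau$ and $t$. The next lemma is a form of the estimate of \cite{HMP87,Mor89}; a fractional version is also used in \cite[Section 4]{NT}.

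\begin{lemma}\label{lem:triangular}
Let $F,F_1,\dots,F_m\in L^p(Q)$. Suppose that $w_i:=G_iF_i\ge0$ and $\sum_{j\le i}a_{ij}F_j\le F$ for $i=1,\dots,m$. Then, with a constant independent of $\tau$ and $t$,
\[
\sum_{i=1}^m\|w_i\|_{L^p(Q)}\le C_p\sum_{i=1}^m\|G_iF\|_{L^p(Q)} .
\]
\end{lemma}

\begin{proof}
We have $F_j=(\pa_s+d_i(-\Delta)^\alpha)w_j+(d_j-d_i)(-\Delta)^\alpha w_j$ and $w_j(\tau)=0$. Since $G_i$ commutes with $(-\Delta)^\alpha$, it follows that $G_iF_j=w_j+(d_j-d_i)(-\Delta)^\alpha G_iw_j$. Apply $G_i$ to the $i$-th inequality, and drop the non-negative terms $a_{ij}w_j$ with $j<i$. This gives
\[
0\le w_i\le G_iF+\sum_{j<i}a_{ij}(d_i-d_j)(-\Delta)^\alpha G_iw_j .
\]
The claim follows from \eqref{maxreg} by induction on $i$.
\end{proof}

\subsection{Global existence and boundedness}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:ISC}}]
Since $\rho<q_*$ means $\sigma(\rho-1)<1$, we can fix $p\in(1+\kappa,\infty)$ so large that
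\[
\gamma:=\sigma(\rho-1)+\frac{(1+\kappa)(\nu+\rho-1)}p<1 .
\]
Let $\ub$ be the solution of Proposition \ref{prop:local}, and fix $0<t_1<\min\{1,T_*\}$. For $T\in(t_1,T_*)$ and $0<r\le t_1/2$, the quantities
\[
U=1+\sup_{t\le T}\|Z(t)\|_\infty,\qquad Y(r)=\sup_{r\le t\le T}\|Z\|_{L^p(Q_{t-r,t})}
\]
are finite. Below, constants may depend on $p$, on $t_1$, on $\sup_{t\le t_1}\|Z(t)\|_\infty$, and on an upper bound for $\|\Phi\|_{L^1(Q_T)}+\|\Phi\|_{L^\infty(Q_T)}$. They do not otherwise depend on $T$. Restarting \eqref{duhamel} at time $s'$ and integrating over $s'\in(\tau,s)$, we obtain
\begin{equation}\label{weighted}
(s-\tau)u_i(s)=G_iF_i(s),\qquad\text{where}\quad F_i(s):=u_i(s)+(s-\tau)f_i(s).
\end{equation}

\noindent\textbf{Step 1:} The $L^p$ bound. If $r\le t\le t_1$, then $\|Z\|_{L^p(Q_{t-r,t})}\le C$. If $t_1<t\le T$, take $\tau=t-2r$ and $Q=Q_{\tau,t}$. The $F_i$ belong to $L^p(Q)$, because $\ub$ is bounded and integrable and $f_i(x,t,0)=0$. By \hyp{ISC} and \eqref{weighted}, Lemma \ref{lem:triangular} applies with
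\[
F=C\big(Z+r\Phi+rU^{\rho-1}Z\big).
\]
Interpolation between \eqref{mass} and \eqref{morrey} gives $\|S(d_i\eta)Z(s)\|_p\le C\eta^{-\sigma}$ for $0<\eta\le1$. Since $\sigma<1$, integration in $\eta$ yields $\|G_iZ\|_{L^p(Q)}\le Cr^{1-\sigma}$. For the other two terms of $F$ we use that $G_i$ has norm at most $2r$, and that $\|Z\|_{L^p(Q)}\le2Y(r)$. As $s-\tau\ge r$ on $(t-r,t)$, we conclude that
\[
r\|Z\|_{L^p(Q_{t-r,t})}\le Cr^{1-\sigma}+Cr^2\big(1+U^{\rho-1}Y(r)\big).
\]
Taking the supremum over $t$ gives $Y(r)\le C_3\big(r^{-\sigma}+rU^{\rho-1}Y(r)\big)$. From now on let $r=\eps U^{1-\rho}$, where $\eps=\min\{t_1/2,1/(2C_3)\}$. The last term is then absorbed, and
\begin{equation}\label{Ybound}
Y(r)\le CU^{\sigma(\rho-1)} .
\end{equation}

\noindent\textbf{Step 2:} The $L^\infty$ bound. Let $h=rU^{-\nu}\le r$ and $t_1<t\le T$. We use \eqref{weighted} with $\tau=t-h$ and $s=t$. By \eqref{smooth2} and \hyp{Pol},
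\[
h\,\|u_i(t)\|_\infty\le Ch^{1-\frac{1+\kappa}p}\,Y(r)+Ch^2U^\nu .
\]
Since $hU^\nu\le1$ and $h=\eps U^{1-\rho-\nu}$, estimate \eqref{Ybound} gives $\|u_i(t)\|_\infty\le CU^\gamma$. The same bound is trivial for $t\le t_1$. Thus $U\le CU^\gamma$, and so $U\le C$.

If $T_*$ were finite, then $\Phi\in L^1(Q_{T_*})\cap L^\infty(Q_{T_*})$, and this bound would be independent of $T<T_*$, contrary to Proposition \ref{prop:local}. Hence $T_*=\infty$. If the norms of $\Phi$ are bounded independently of $T$, then so is $U$, which proves \eqref{uniform}.
\end{proof}

\end{document}
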